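\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,xspace}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{redrule}{Rule}

\newcommand{\Zzero}{\mathbb{Z}_{\ge 0}}
\newcommand{\symmdiff}{\mathbin{\triangle}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\prob}{\textsc{Shortest Perfect Matching Reconfiguration}\xspace}

\title{Shortest Reconfiguration of Perfect Matchings\\ via Series and Parallel Reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ito, Kakimura, Kamiyama, Kobayashi and Okamoto proved that a shortest sequence of alternating-cycle flips between two perfect matchings of an $n$-vertex outerplanar graph can be found in $O(n^5)$ time.
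We give a short proof of this theorem.
Once each edge is allowed to charge a toll that depends on the number of flips using it, the graph can be dismantled by three local rules.
The argument gives the running time $O(n^4)$, and it applies to every graph without a $K_4$-minor.
\end{abstract}

\section{Introduction}

In \emph{combinatorial reconfiguration}, the solutions of a problem are regarded as the vertices of a graph, the configuration space, whose edges represent permitted changes; see~\cite{Nishimura} for a survey.
One asks whether two given solutions are joined by a path, and how short such a path can be.

This paper concerns perfect matchings under the \emph{alternating cycle} model, in which one step, called a \emph{flip}, exchanges the matched and unmatched edges of one alternating cycle.
A path between perfect matchings $M$ and $N$ always exists, since the cycles of their symmetric difference $M \symmdiff N$ can be flipped one at a time.
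That path may be far from shortest.
The main theorem of Ito, Kakimura, Kamiyama, Kobayashi and Okamoto~\cite[Theorem~3.1]{IKKKO} states that a shortest path can be found in $O(n^5)$ time for an outerplanar graph with $n$ vertices.
Our purpose is to prove this theorem more simply.

\subsection{Related Work}

\paragraph*{Other Configuration Spaces for Matchings}
If a step adds or removes one edge and the matchings must stay above a given size, then reachability is decidable in polynomial time~\cite{IDHPSUU}.
If a step flips an alternating cycle of length four, then it is $\mathsf{PSPACE}$-complete, as Bonamy et al.~\cite{Bonamy} showed.
They also solved the latter problem on outerplanar graphs by local reductions.
Deleting edges that lie in no perfect matching, and shrinking the graph at adjacent vertices of degree two, are steps that we share with their algorithm.

\paragraph*{Relation to Matching Polytopes}
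By a theorem of Chv\'atal~\cite{Chvatal}, flips correspond to the edges of the perfect matching polytope.
Computing distances on this polytope is $\mathsf{NP}$-hard for planar graphs and for bipartite graphs~\cite{IKKKO}, and even for graphs that are both~\cite{Aichholzer}.
Distances are also hard to approximate~\cite{CardinalSteiner,LivanosMa}.
These hardness results are separate from the outerplanar theorem, and we do not revisit them.

\paragraph*{Further Related Work}
Series and parallel reductions are classical~\cite{Duffin}, and exchanging an edge for a path of length three is a standard device of matching theory~\cite{LovaszPlummer}.
The idea of summarizing reconfiguration by what is visible at a small separator appears in~\cite{BonsmaPaulusma,Mouawad}.
Cardinal et al.~\cite{CardinalIS} introduced the analogue of our problem for independent set polytopes.
A recent algorithm for that problem on distance-hereditary graphs~\cite{DH} keeps counters and assembles local flip sequences along paths in a grid; our Lemma~\ref{lem:parallel} is an interleaving argument of a similar kind.
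Passing to line graphs does not bring our problem into that class, as the cycle of length six shows.

\subsection{Our Contribution}

We give a new proof of the outerplanar theorem that uses no result of~\cite{IKKKO}.
Without additional work, it strengthens the theorem in two ways.
\begin{enumerate}
\item The running time drops from $O(n^5)$ to $O(n^4)$.
\item The input may be any graph without a $K_4$-minor, for example any series-parallel graph.
An extension beyond outerplanar graphs was left open in~\cite{IKKKO}.
\end{enumerate}

\paragraph*{Technical Key Points}
The only earlier proof that we know is the original one.
It builds a weighted dual tree for each $2$-connected component.
When no chord lies in $M \cap N$, it shows that the distance is half the diameter of this tree, using a parity lemma, a lower bound, and an inductive construction of a cycle whose flip reduces the diameter.
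It then treats \emph{unhappy moves}, which use edges of $M \cap N$, by minimizing over sets of chords.
Finally, it solves the resulting tree partition problem by dynamic programming.

Our proof needs no dual tree, no decomposition into $2$-connected components, no formula for the distance, and no separate treatment of unhappy moves.
It rests on one observation: a pair of parallel edges interacts with the rest of the graph only through the \emph{number} of flips in which it enters or leaves the matching.
On the other hand, we do not recover the description of the distance by tree diameters given in~\cite{IKKKO}.

\section{Problem Definition}

Graphs are undirected and loopless.
Parallel edges are allowed, and two parallel edges form a cycle.
A graph is \emph{outerplanar} if it can be drawn without crossings with its vertices on a circle and its edges inside the circle.
Minors of outerplanar graphs are outerplanar, and $K_4$ is not outerplanar.

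Two perfect matchings $X$ and $Y$ are \emph{adjacent} if $X \symmdiff Y$ is the edge set of one cycle, which is then necessarily alternating.
The passage from $X$ to $Y$ is a \emph{flip}, and it \emph{uses} the edges of that cycle.
A \emph{reconfiguration sequence} from $M$ to $N$ is a sequence $\langle M_0, \dots, M_t \rangle$ of perfect matchings with $M_0 = M$ and $M_t = N$ whose consecutive members are adjacent.
Its \emph{length} is $t$.

\begin{quote}
\prob\\
\textbf{Input:} Perfect matchings $M$ and $N$ of a graph $G$.\\
\textbf{Find:} A reconfiguration sequence from $M$ to $N$ of minimum length.
\end{quote}

We write $n$ and $m$ for the numbers of vertices and edges of the input graph.
Since $M \symmdiff N$ is a union of vertex-disjoint cycles, the minimum length is at most $n/2$.

\section{Polynomial-Time Algorithm for Outerplanar Graphs}

This section proves the following theorem.

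\begin{theorem}\label{thm:main}
\prob can be solved in $O(n^4+m)$ time on graphs without a $K_4$-minor, and in particular on outerplanar graphs.
\end{theorem}

The term $m$ only accounts for reading an input that may have very many parallel edges.
We use one standard property of the graph class.

\begin{fact}[Dirac~\cite{Dirac}]\label{fact:degree}
Every nonempty simple graph without a $K_4$-minor has a vertex of degree at most two.
\end{fact}

We apply it only to minors of the input graph, so the outerplanar theorem needs only its outerplanar case.
To verify that case, number the vertices along the circle and take an edge $ij$ with $j-i \ge 2$ as small as possible.
Then $i+1$ has no neighbors other than $i$ and $i+2$.
If there is no such edge, all degrees are at most two.

\subsection{Technical Highlight}

Take a cycle of length $2q$ and double every second edge.
Let $M$ consist of the first copies of the doubled edges, and $N$ of the second copies.
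Although $M \symmdiff N$ has $q$ cycles, two flips suffice: pass through the matching formed by the undoubled edges.
Seen from outside, each doubled edge behaves like a single edge that costs one extra flip if it is never used, and nothing if it is used twice.

We therefore let every edge charge a toll that depends on how often it is used.
In this more general problem, we can delete an edge that lies in no perfect matching, replace three edges in series by one, and replace two parallel edges by one.
Fact~\ref{fact:degree} will show that these rules reduce the graph to a perfect matching.

\subsection{Preliminaries: Instances with Tolls}

From now on, an \emph{instance} is a tuple $I=(G,M,N,c)$, where each edge $e$ has a \emph{toll} $c_e \colon \Zzero \to \Zzero \cup \{\infty\}$.
A \emph{sequence for $I$} is a reconfiguration sequence from $M$ to $N$.
If such a sequence $S$ has length $t$, and exactly $k_e$ of its flips use the edge $e$, we put
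\[
  \cost(S) = t + \sum_{e \in E(G)} c_e(k_e).
\]
Let $\opt(I)$ be the minimum cost.
We only consider instances for which it is finite.
The original problem is the case in which all tolls are zero.

A rule that turns $I$ into $I'=(G',M',N',c')$ is \emph{safe} if $\opt(I') \le \opt(I)$ and there is an explicit \emph{lifting} that turns any optimal sequence for $I'$ into an optimal sequence for $I$.
In each rule, the surviving edges keep their tolls.

\subsection{Useless Edges and Edges in Series}

\begin{redrule}\label{rule:delete}
Delete an edge $e$ that lies in no perfect matching.
\end{redrule}

For the second rule, let $a,u,v,b$ be a path on four distinct vertices such that $u$ and $v$ have degree two.
A perfect matching $X$ meets the path either in $\{au,vb\}$ or in $\{uv\}$.
Obtain $X'$ from $X$ by replacing $au$ and $vb$ with a new edge $e=ab$ in the first case, and by removing $uv$ in the second.

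\begin{redrule}\label{rule:series}
Delete $u$ and $v$, add the new edge $e$ with toll $c'_e = c_{au}+c_{uv}+c_{vb}$, and replace $M,N$ by $M',N'$.
\end{redrule}

\begin{lemma}\label{lem:series}
Rules~\ref{rule:delete} and~\ref{rule:series} are safe.
\end{lemma}
\begin{proof}
Rule~\ref{rule:delete} leaves the set of sequences unchanged and lowers every cost by $c_e(0)$.

In Rule~\ref{rule:series}, the map $X \mapsto X'$ is a bijection between the perfect matchings of $G$ and those of $G'$.
The set $X \symmdiff Y$ contains all or none of the three edges of the path, and $X' \symmdiff Y'$ arises from it by replacing the path, if present, with $e$.
Thus one of these sets is a cycle if and only if the other is.
We obtain a bijection between sequences, under which each edge of the path is used exactly as often as $e$.
This bijection preserves costs.
\end{proof}

\subsection{Parallel Edges}

Let $e_1$ and $e_2$ be parallel edges, and let $G'$ arise from $G$ by merging them into one edge $e$.
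For a perfect matching $X$ of $G$, let $X'$ be its image in $G'$.
Define its \emph{state} $\sigma(X)$ to be $i$ if $e_i \in X$, and $0$ if $X$ contains neither edge.
The map $X \mapsto (X',\sigma(X))$ identifies the perfect matchings of $G$ with the pairs $(Z,s)$ such that $Z$ is a perfect matching of $G'$, $s \in \{0,1,2\}$, and $s \ne 0$ exactly when $e \in Z$.
Adjacency translates as follows.
\begin{enumerate}
\item[(i)] If $\{\sigma(X),\sigma(Y)\}=\{1,2\}$, then $X \symmdiff Y$ contains the cycle $\{e_1,e_2\}$.
Hence $X$ and $Y$ are adjacent if and only if $X'=Y'$.
\item[(ii)] Otherwise, at most one of $e_1,e_2$ occurs in $X \cup Y$, and merging only renames it.
Hence $X$ and $Y$ are adjacent if and only if $X'$ and $Y'$ are.
\end{enumerate}

A \emph{walk} is a nonempty sequence of states that starts with $\sigma(M)$, ends with $\sigma(N)$, and has no two equal consecutive entries.
A walk $W$ has \emph{type} $(x,y,z)$ if it makes $x$ steps between $0$ and $1$, $y$ steps between $0$ and $2$, and $z$ steps between $1$ and $2$, counting both directions.
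Its \emph{price} is then
\[
  p(W) = z + c_{e_1}(x+z) + c_{e_2}(y+z).
\]

\begin{redrule}\label{rule:parallel}
Replace $G,M,N$ by $G',M',N'$.
Let $c'_e(k)$ be the minimum price of a walk whose type satisfies $x+y=k$, or $\infty$ if there is no such walk.
\end{redrule}

\begin{lemma}\label{lem:parallel}
Rule~\ref{rule:parallel} is safe.
\end{lemma}
\begin{proof}
Let $S$ be a sequence for $I$.
List the images of its members, list their states, and omit immediate repetitions from each list.
By (i) and (ii), we obtain a sequence $S'$ for $I'$ and a walk $W$, say of type $(x,y,z)$.
Call $(S',W)$ the \emph{projection} of $S$.
The sequence $S$ is longer than $S'$ by exactly $z$.
It uses $e_1$ in $x+z$ flips and $e_2$ in $y+z$ flips, while $S'$ uses $e$ in $x+y$ flips.
Every other edge is used equally often by both.
So, if $A$ is the length of $S'$ plus its tolls on the edges other than $e$, then
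\begin{equation}\label{eq:cost}
  \cost(S) = A + p(W) \ \ge\ A + c'_e(x+y) = \cost(S').
\end{equation}
Therefore $\opt(I') \le \opt(I)$.

Conversely, let $S'$ be an optimal sequence for $I'$, let $k$ be the number of its flips that use $e$, and let $W$ be a walk attaining the minimum in the definition of $c'_e(k)$.
It suffices to construct a sequence $S$ with projection $(S',W)$, since equality then holds in~\eqref{eq:cost} and $S$ is optimal.

Cut $S'$ at the $k$ flips that use $e$ into blocks $S'_0,\dots,S'_k$.
Cut $W$ at the $k$ steps that enter or leave $0$ into blocks $W_0,\dots,W_k$.
The blocks of $S'$ alternate between containing $e$ throughout and avoiding it throughout.
The blocks of $W$ alternate between lying in $\{1,2\}$ and being the single entry $0$.
The two alternations agree, because $e \in M'$ exactly when $\sigma(M) \ne 0$.
Hence any entry of $S'_j$, paired with any entry of $W_j$, is a perfect matching of $G$.

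Start from the pair $(M',\sigma(M))$, and do the following for $j=0,\dots,k$.
First run through $W_j$, keeping the matching of $G'$ fixed.
Then run through $S'_j$, keeping the state fixed.
Finally, if $j<k$, move both coordinates at once to the first entries of the next blocks.
Steps of the first kind are flips by~(i), and the other steps are flips by~(ii).
We end at $(N',\sigma(N))$, and the resulting sequence has projection $(S',W)$.
\end{proof}

\subsection{The Algorithm}

It remains to show that the rules do not get stuck, and to bound the running time.

\begin{lemma}\label{lem:progress}
If $G$ has no $K_4$-minor and has a vertex of degree at least two, then one of the three rules applies.
\end{lemma}
\begin{proof}
Let $H$ be the connected component containing that vertex.
We may assume that $H$ is simple, as otherwise Rule~\ref{rule:parallel} applies.
Consider the first of the following cases that occurs in $H$.
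\begin{enumerate}
\item[(a)] \emph{A vertex has degree one.}
Its neighbor has another edge, which lies in no perfect matching.
\item[(b)] \emph{The neighbors of a vertex of degree two are joined by an edge.}
That edge lies in no perfect matching.
\item[(c)] \emph{Two vertices of degree two are joined by an edge.}
Their other neighbors are distinct because (b) fails, so Rule~\ref{rule:series} applies.
\item[(d)] \emph{Two vertices of degree two have the same neighbors $a,b$.}
Every perfect matching matches them to $a$ and $b$.
Since (c) fails, $a$ has a third edge, which lies in no perfect matching.
\end{enumerate}
In cases (a), (b) and (d), Rule~\ref{rule:delete} applies.
Suppose that no case occurs, and replace each vertex of degree two by an edge joining its neighbors.
Since (a) and (c) fail, the result is a nonempty minor of $G$ with minimum degree at least three.
Since (b) and (d) fail, it is simple.
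This contradicts Fact~\ref{fact:degree}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Initialization.}
While some edge $e_2 \notin M \cup N$ is parallel to another edge $e_1$, delete $e_2$.
This preserves the minimum length: by (i) and (ii), we may substitute $e_1$ for $e_2$ throughout a reconfiguration sequence and omit immediate repetitions.
The deletions take $O(n^2+m)$ time and leave at most two edges between any two vertices.
By Fact~\ref{fact:degree} and induction, the underlying simple graph has at most $2n$ edges, so at most $4n$ edges remain.
Set all tolls to zero.

\medskip\noindent
\textbf{Reduction and lifting.}
While some vertex has degree at least two, apply the rule found in the proof of Lemma~\ref{lem:progress}.
Each rule produces a minor with fewer edges, so we stop after at most $4n$ applications.
The final graph has a unique perfect matching, and the sequence of length zero is optimal for it.
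By Lemmas~\ref{lem:series} and~\ref{lem:parallel}, lifting this sequence through the rules in reverse order gives a shortest reconfiguration sequence for the input.

\medskip\noindent
\textbf{Running time.}
The optimum is at most $n/2$ initially and never increases.
A sequence that uses an edge $e$ exactly $k$ times costs at least $k+c_e(k)$.
So, at the start and after each rule, we may reset $c_e(k)$ to $\infty$ whenever $k+c_e(k)>n$; this only raises the costs of sequences that are not optimal.
Each toll is then a table indexed by $0,\dots,n$ whose finite entries are at most $n$.

Testing for parallel edges and for cases (a)--(d) takes $O(n^2)$ time, and Rules~\ref{rule:delete} and~\ref{rule:series} take $O(n)$ time.
In Rule~\ref{rule:parallel}, a walk of finite price has $x,y,z \le n$.
Run a breadth-first search from $(0,0,0,\sigma(M))$ on the quadruples $(x,y,z,s) \in \{0,\dots,n\}^3 \times \{0,1,2\}$, where a step changes the state $s$ and increments the corresponding counter.
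The search reaches $(x,y,z,\sigma(N))$ exactly when a walk of type $(x,y,z)$ exists.
This gives the table $c'_e$, together with a minimizing walk for each finite entry, in $O(n^3)$ time.
Finally, an optimal sequence consists of $O(n)$ matchings, so each lifting takes $O(n^2)$ time.
The total is $O(n^4+m)$.
\end{proof}

\section{Conclusion}

We have shown that, once edges carry tolls, three local rules solve \prob on outerplanar graphs, and on all graphs of treewidth at most two.

The method works because a single edge is either matched or unmatched, so that its history is determined by its initial status and one integer.
A piece attached to the rest of the graph at three or more vertices can cover them in more than two ways, and then the order of the changes matters as well.
Our argument therefore does not settle graphs of treewidth three, nor the question of Ito et al.~\cite{IKKKO} about $k$-outerplanar graphs for fixed $k \ge 2$.

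\end{document}
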